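# Bulk viscosity of a relativistic mixture at all orders: two-sided bounds from the intra-species interaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** The bulk viscosity $\zeta$ of a relativistic binary mixture was recently obtained at second order in the Chapman-Enskog (CE) expansion. That formula has no error estimate, and its behavior at higher orders was left open. We show that, for any number of components and arbitrary masses, the exact $\zeta$ of the linearized Boltzmann equation lies between the CE result of order $p$ and an explicit upper bound, and that the interval closes as $p\to\infty$. The bound holds for bounded cross sections whose intra-species part is bounded away from zero. It follows from an exact representation of the hard-sphere collision form as a sum of two squares. We also prove that the order-$p$ formula for a mixture reduces to the order-$(p-1)$ formula for a single gas in the homogeneous limit. For constant isotropic cross sections we derive an exact mixing law at equal masses, and we sum the whole CE series at high temperature for unequal masses. In that limit the error decreases only as $1/p$, and at equal masses the second order gives between $1/4$ and $9/22$ of the exact value.

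## I. Introduction

The bulk viscosity measures the dissipation caused by a uniform expansion. It affects the flow of the Quark-Gluon Plasma [1] and the damping of neutron-star oscillations [2]. Both media contain several species, so their relaxation involves collisions within each species and between different ones.

The relativistic CE scheme for $\zeta$ was developed in Refs. [3–5]. It is a Ritz method, whose approximations increase and converge to the exact value [5]. Moroz [6] evaluated its collision brackets for multicomponent gases with constant cross sections. Parisi, Nugara, Ul Arfeen, Plumari and Greco [7] derived the explicit second-order formula for a binary mixture, the first one to contain the intra-species cross sections. Their Green-Kubo (GK) simulations show a remaining discrepancy that grows at small masses. They also asked whether order $p$ for a mixture always reduces to order $p-1$ for a single gas.

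The closest exact results concern ultrarelativistic particles. Bazow et al. [8] diagonalized the isotropic collision operator of one massless species. Wagner, Ambruș and Molnár [9] obtained the exact $\zeta$ of one species at leading order in its mass. Wei et al. [10] found exact nonlinear solutions for massless mixtures. We are not aware of an explicit upper bound on the bulk viscosity of a massive mixture, or of a summation of its CE series.

The aim of this work is to determine how far a CE approximation is from the exact $\zeta$. Complementing a variational lower bound with an upper bound is an old idea in transport theory [11]. The new ingredient is an identity, valid at every mass, that makes the upper bound explicit.

Section II recalls the CE scheme and answers the question of Ref. [7]. Section III compares the scheme with the GK value and contains the main result, Eq. (13). Section IV gives exact results for constant isotropic cross sections, and Sec. V concludes. The proofs are in four Appendices. We set $\hbar=c=k_B=1$ and measure particle energies and momenta in units of the temperature $T$.

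## II. Bulk viscosity in Chapman-Enskog

### A. Chapman-Enskog at arbitrary order

Consider $N$ classical species with masses $m_i>0$ and number fractions $x_i>0$. They scatter elastically with differential cross sections $\sigma_{ij}(s,\theta)=\sigma_{ji}(s,\theta)$. We assume that none of these vanishes almost everywhere, and that the collision integrals of polynomials are finite. Total cross sections are $\sigma^{\rm T}_{ij}=\int d\Omega\,\sigma_{ij}$.

With $z_i=m_i/T$ and $k=\sqrt{E^2-z_i^2}$, the equilibrium energy distribution is

$$\mu_i(E)=\frac{kE\,e^{-E}}{Z_i},\qquad Z_i=z_i^2K_2(z_i),\qquad E>z_i. \tag{1}$$

We write $\langle\cdot\rangle_i$ for its average and set $(\phi,\psi)=\sum_ix_i\langle\phi_i\psi_i\rangle_i$.

An isotropic perturbation $f_i=f_i^{(0)}(1+\phi_i(E))$ obeys $\partial_t\phi=-n\mathcal L\phi$, where $n$ is the total density and

$$(\mathcal L\phi)_i=\sum_jx_j\int\frac{d^3k_*\,e^{-E_*}}{4\pi Z_j}\,v_M\int d\Omega\,\sigma_{ij}\,\Delta\phi. \tag{2}$$

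Here $v_M$ is the Møller velocity and $\Delta\phi=\phi_i(E)+\phi_j(E_*)-\phi_i(E')-\phi_j(E_*')$. The collision form is

$$\mathcal D[\phi]=(\phi,\mathcal L\phi)=\frac14\sum_{ij}x_ix_j\int\frac{d^3k\,d^3k_*\,e^{-E-E_*}}{16\pi^2Z_iZ_j}\,v_M\int d\Omega\,\sigma_{ij}\,(\Delta\phi)^2. \tag{3}$$

It vanishes on the collision invariants $\phi_i=c_i+cE$. The source of the bulk pressure is the part of $k^2/3E$ orthogonal to them:

$$S_i=\frac{k^2}{3E}-1-(\gamma-1)\big(E-\langle E\rangle_i\big),\qquad \frac1{\gamma-1}=\sum_ix_i\,{\rm Var}_i(E). \tag{4}$$

Let $V_p$ be the space in which each $\phi_i$ is a polynomial of degree at most $p$. The CE approximation of order $p\ge1$ is [4–6]

$$\zeta^{(p)}=T\max_{\phi\in V_p}\big\{2(S,\phi)-\mathcal D[\phi]\big\}. \tag{5}$$

A maximizer $\phi^{(p)}$ solves a finite linear system. For $N=2$, the orders $p=1,2$ are the ones written out in Ref. [7].

For a single gas all linear functions are invariants, and orders are conventionally counted from the quadratic term. Thus Eq. (5) with $N=1$ is called $\zeta^{(p-1)}_{\rm hom}$, with $\zeta^{(0)}_{\rm hom}=0$.

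### B. The homogeneous limit

Define $\bar\sigma_i=\sum_jx_j\sigma_{ij}$ and $\bar\sigma=\sum_ix_i\bar\sigma_i$. If all masses are equal, then for every $N$, every $p$ and any dependence of the cross sections on $s$ and $\theta$,

$$\zeta^{(p)}\ \ge\ \zeta^{(p-1)}_{\rm hom}[\bar\sigma],\qquad\text{with equality if }\ \bar\sigma_1=\dots=\bar\sigma_N. \tag{6}$$

The proof is in Appendix C. Taking all $\sigma_{ij}$ equal answers the question of Ref. [7] affirmatively. The reduction in fact needs only that all species see the same averaged cross section.

## III. Bulk viscosity in Green-Kubo

From now on we assume $\sigma^{\rm T}_{ij}\le\sigma_{\max}$. Then $\mathcal L$ is bounded and nonnegative. By the spectral theorem, the GK integral of the linearized Boltzmann dynamics is

$$\zeta=T\int_0^\infty d\tau\,(S,e^{-\tau\mathcal L}S)=T\sup_\phi\big\{2(S,\phi)-\mathcal D[\phi]\big\}, \tag{7}$$

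with $\phi$ ranging over all square-integrable functions. This is the exact value that we wish to bound. An upper bound on $\zeta$ requires a lower bound on $\mathcal D$, so we first study one species.

### A. The collision form of a homogeneous fluid

Let $\mathcal D_0$ be the form (3) for one species with a constant isotropic cross section $\sigma^{\rm T}=1$. Let $\nu(E)$ be its collision frequency per unit density, that is, the thermal average of $v_M$ at fixed $E$. Appendix A gives the averaged $v_M$ explicitly and shows that

$$\langle v\rangle\le\nu(E)\le1,\qquad \langle v\rangle=\frac{2(1+z)e^{-z}}{z^2K_2(z)}.$$

Introduce the operator

$$(H\phi)(E)=\int_0^\infty du\,e^{-u}\phi(E+u)=(1-\partial_E)^{-1}\phi,$$

which is a bijection on polynomials. For every mass and every polynomial $\phi$,

$$\mathcal D_0[\phi]=\big\langle\nu\,(H^2\phi'')^2\big\rangle+\int_z^\infty dE\;Q\,(H^3\phi'')^2. \tag{8}$$

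With $w(E)=kE$, so that $w'=(2E^2-z^2)/k$, the weight $Q$ is

$$Q(E)=\frac{2e^{-E}}{Z^2}\left[e^{-E}w'(E)+\int_z^Eda\,e^{-a}w'(a)\,(2+E-a)\right]>0. \tag{9}$$

The first square controls the second:

$$\big\langle\nu\,(H^2\phi'')^2\big\rangle\le\mathcal D_0[\phi]\le\frac{z+10}{z+2}\,\big\langle\nu\,(H^2\phi'')^2\big\rangle. \tag{10}$$

Equations (8)–(10) are proved in Appendix A.

In terms of $U=H^3\phi''$ one has $H^2\phi''=U-U'$. The integral equation for the bulk viscosity of one species therefore becomes a second-order Sturm-Liouville problem for $U$. Reductions to differential equations are classical for nonrelativistic hard spheres [12].

### B. Two-sided bounds for mixtures

Define

$$\kappa_i=4\pi\sum_{j:\,m_j=m_i}x_j\,\inf_{s,\theta}\sigma_{ij}(s,\theta), \tag{11}$$

and assume $\kappa_i>0$ for all $i$. For distinct masses and constant isotropic cross sections, this is simply $\kappa_i=x_i\sigma_{ii}^{\rm T}$.

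Let $r=S-\mathcal L\phi^{(p)}$ be the residual of the CE solution, and set

$$\hat r_i(E)=r_i(E)+\frac1{\mu_i(E)}\int_E^\infty du\,(u-E-2)\,r_i(u)\,\mu_i(u). \tag{12}$$

Our main result is that, **for any $N$, any masses and every $p\ge1$,**

$$\boxed{\ \zeta^{(p)}\le\zeta\le\zeta^{(p)}+\mathcal E^{(p)},\qquad \mathcal E^{(p)}=T\sum_i\frac{x_i}{\kappa_i}\left\langle\frac{\hat r_i^{\,2}}{\nu_i}\right\rangle_i\ } \tag{13}$$

where $\nu_i$ is the function $\nu$ at mass $m_i$. Moreover,

$$\mathcal E^{(p)}\le9T\sum_i\frac{x_i\langle r_i^2\rangle_i}{\kappa_i\langle v\rangle_i}\le\frac{36\,\sigma_{\max}}{\min_i\kappa_i\langle v\rangle_i}\,\big(\zeta-\zeta^{(p)}\big)\xrightarrow[p\to\infty]{}0. \tag{14}$$

Both statements are proved in Appendix B. The bound thus exceeds the true error by at most a factor independent of $p$. Once the residual is known, it requires only one-dimensional integrations.

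The proof also shows the role of the intra-species interaction. The first CE order already contains the energy exchange between species. The residual is therefore orthogonal to $1$ and $E$ within each species separately, and collisions within a species suffice to control it.

## IV. Results

In this Section all cross sections are constant and isotropic, as in the simulations of Ref. [7]. The symbols $\sigma$, $\sigma_{ij}$, $\bar\sigma_i$ and $\bar\sigma$ now denote total cross sections.

### A. Homogeneous fluid

For one species and $p=1$ the residual is $S$ itself. Using both sides of Eq. (10), we obtain (Appendix B)

$$\frac{z+2}{z+10}\,\frac T\sigma\left\langle\frac{\hat S^2}{\nu}\right\rangle\le\zeta_{\rm hom}\le\frac T\sigma\left\langle\frac{\hat S^2}{\nu}\right\rangle. \tag{15}$$

No matrix inversion is needed. The right-hand side is the exact sum of the CE series at low temperature, with a relative error of at most $8/(z+10)$.

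### B. Mixtures with equal masses

Introduce the matrices $\mathsf G={\rm diag}(x_i\bar\sigma_i)$ and $\mathsf W_{ij}=x_ix_j\sigma_{ij}$, and solve

$$\mathsf W\,\mathbf e_\alpha=\lambda_\alpha\,\mathsf G\,\mathbf e_\alpha,\qquad \mathbf e_\alpha^{T}\mathsf G\,\mathbf e_\beta=\delta_{\alpha\beta},\qquad\alpha=0,\dots,N-1. \tag{16}$$

The matrix $\mathsf G^{-1}\mathsf W$ is stochastic with positive entries. Hence $\lambda_0=1$, with $\mathbf e_0=(1,\dots,1)/\sqrt{\bar\sigma}$, and $|\lambda_\alpha|<1$ for $\alpha\ge1$.

At equal masses, for every order including $p=\infty$,

$$\zeta^{(p)}=\sum_\alpha(\mathbf x\cdot\mathbf e_\alpha)^2\,\mathcal Z_p(\lambda_\alpha). \tag{17}$$

The function $\mathcal Z_p$, defined in Appendix C, depends on $m$ and $T$ but not on $N$, the concentrations or the cross sections. It is nonnegative and nondecreasing on $[-1,1]$, and $\mathcal Z_p(1)=\sigma\,\zeta_{\rm hom}^{(p-1)}[\sigma]$. It follows that

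$$\zeta^{(p-1)}_{\rm hom}[\bar\sigma]\ \le\ \zeta^{(p)}\ \le\ \sum_ix_i\,\zeta^{(p-1)}_{\rm hom}[\bar\sigma_i]. \tag{18}$$

The viscosity of the mixture lies between the harmonic and arithmetic means of single-gas viscosities, much as in Wiener's bounds for composite conductors.

As an example, take the parameters of Ref. [7]: $x_1=1/2$ and $(\sigma_{11},\sigma_{22},\sigma_{12})=(0.1,\,0.5,\,0.3)$ fm$^2$. At every temperature and common mass, the exact $\zeta$ lies between $1$ and $9/8$ times that of a single gas with $\sigma=0.3$ fm$^2$.

### C. High temperature

Now let the masses be arbitrary, and take $T\to\infty$ with masses, concentrations and cross sections fixed. Set

$$g_i=x_im_i^2,\qquad \tilde g_i=x_i\Big(m_i^2-\sum_jx_jm_j^2\Big).$$

Appendix D shows that

$$\lim_{T\to\infty}T^3\zeta^{(p)}=\frac1{54}\sum_{\alpha\ge1}\frac{(\tilde{\mathbf g}\cdot\mathbf e_\alpha)^2}{1-\lambda_\alpha}+\frac1{18}\sum_{\alpha\ge0}(\mathbf g\cdot\mathbf e_\alpha)^2\sum_{\ell=2}^p\frac1{(\ell+2)(\ell-\lambda_\alpha)}. \tag{19}$$

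It also shows that the limits $T\to\infty$ and $p\to\infty$ commute. The exact $\zeta$ is therefore obtained by replacing the sum over $\ell$ with

$$F(\lambda)=\frac{\Psi(4)-\Psi(2-\lambda)}{2+\lambda},$$

where $\Psi$ is the digamma function and $F(1)=11/18$.

For a binary mixture, $\lambda_1=1-\sigma_{12}\bar\sigma/(\bar\sigma_1\bar\sigma_2)$ and $\mathbf e_1\propto(x_2\bar\sigma_2,-x_1\bar\sigma_1)$. We find

$$\boxed{\ \lim_{T\to\infty}T^3\zeta=\frac{x_1x_2(m_1^2-m_2^2)^2}{54\,\sigma_{12}}+\frac{11\,(x_1m_1^2+x_2m_2^2)^2}{324\,\bar\sigma}+\frac{x_1x_2(\bar\sigma_2m_1^2-\bar\sigma_1m_2^2)^2}{18\,\bar\sigma\bar\sigma_1\bar\sigma_2}\,F(\lambda_1)\ } \tag{20}$$

The first term is the first CE order. For a single gas only the second term survives, and we recover the case solved in Ref. [9]. The second-order approximation amounts to replacing $F(\lambda)$ by $1/[4(2-\lambda)]$, which turns $11/324$ into $1/72$.

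Since $|\lambda_\alpha|\le1$ and $\sum_\alpha(\mathbf g\cdot\mathbf e_\alpha)^2=\mathbf g^T\mathsf G^{-1}\mathbf g$, the tail of the series obeys

$$\frac{Y}{p+2}\le\lim_{T\to\infty}T^3\big(\zeta-\zeta^{(p)}\big)\le\frac Yp,\qquad Y=\frac1{18}\sum_i\frac{x_im_i^4}{\bar\sigma_i}. \tag{21}$$

The convergence is thus only as fast as $1/p$. This is consistent with the loss of accuracy at small $m/T$ observed in Ref. [7].

At equal masses the first term of Eq. (19) vanishes. The ratio $1/[4(2-\lambda)F(\lambda)]$ decreases from $9/22$ at $\lambda=1$ to $1/4$ at $\lambda=-1$, because each $(2-\lambda)/(\ell-\lambda)$ with $\ell>2$ decreases with $\lambda$. Hence

$$\frac14\le\lim_{T\to\infty}\frac{\zeta^{(2)}}{\zeta}\le\frac9{22}\qquad\text{(equal masses)}. \tag{22}$$

In the same case $T^3\mathcal E^{(p)}\to Y/p$, by Eq. (D4). Comparing with Eq. (21), the error bound in Eq. (13) exceeds the true error by at most a factor $(p+2)/p$. Its overall constant therefore cannot be lowered.

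## V. Conclusions and Outlook

We have enclosed the exact bulk viscosity of a relativistic mixture in an explicit interval at every CE order, for any number of species and arbitrary masses. In particular, the second-order formula of Ref. [7] acquires a rigorous error bar, and the reduction question raised there is settled. For constant isotropic cross sections we have also summed the series at high temperature for any mixture, and at low temperature for a single gas.

The bound has two limitations. It needs $\kappa_i>0$, which excludes intra-species cross sections that decay at high energy. It also makes no use of collisions between unequal masses in the error term, so it can be loose when those dominate. Equations (19)–(22) are limits, and at finite $m/T$ one should use Eq. (13). Natural next steps are to evaluate Eq. (13) numerically and to look for an analogue of Eq. (8) for unequal masses or quantum statistics.

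## Appendix A: Details of the collision form at equal masses

Let $\langle\!\langle\cdot\rangle\!\rangle$ denote the integral in Eq. (3) for two particles of equal mass and a constant isotropic $\sigma^{\rm T}=1$. Then $\mathcal D_0[\phi]=\frac14\langle\!\langle(\Delta\phi)^2\rangle\!\rangle$.

### 1. The collision measure

Let $P$ be the total four-momentum, $M$ its invariant mass and $\eta$ its rapidity. Let $q$ and $\Omega_0$ be the magnitude and direction of the incoming momentum in the center-of-mass frame. Then

$$v_M=\frac{qM}{EE_*},\qquad\frac{d^3k\,d^3k_*}{EE_*}=\frac qM\,d^4P\,d\Omega_0,\qquad d^4P=4\pi M^3\sinh^2\!\eta\;dM\,d\eta.$$

Write $M=2z\cosh\xi$ and $q=z\sinh\xi$. At fixed $P$ the incoming and outgoing directions are independent and uniform. So $E$ and $E'$ are independent and uniform on $[a,b]$, with

$$a=z\cosh(\eta-\xi),\qquad b=z\cosh(\eta+\xi),\qquad E_*=a+b-E.$$

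Since $b-a=2z\sinh\eta\sinh\xi$, the weight of $P$ is

$$Z^{-2}M^3q^2\sinh^2\!\eta\;e^{-a-b}\,dM\,d\eta=Z^{-2}z^4(1+\cosh2\xi)\sinh2\xi\,(b-a)^2e^{-a-b}\,d\xi\,d\eta.$$

Put $a=z\cosh y_a$ and $b=z\cosh y_b$ with $y_a,y_b>0$. The map $(\xi,\eta)\mapsto(a,b)$ is two-to-one, with branches $2\xi=y_b\pm y_a$. On each branch $d\xi\,d\eta=da\,db/(2k_ak_b)$. Adding the two branches gives, for any function $f$ of the energies,

$$\langle\!\langle f\rangle\!\rangle=\frac1{Z^2}\iint_{z<a<b}da\,db\;\omega(a,b)\,e^{-a-b}\int_a^b\!dE\int_a^b\!dE'\,f,\qquad\omega(a,b)=b\,w'(a)+\frac{z^2a}{k_a}. \tag{A1}$$

In particular,

$$\nu(E)\mu(E)=\frac1{Z^2}\int_z^Eda\int_E^\infty db\;\omega(a,b)\,(b-a)\,e^{-a-b}. \tag{A2}$$

### 2. Proof of Eqs. (8)–(10)

Set $h(E)=\phi(E)+\phi(a+b-E)$ and define

$$I_a(\beta)=\frac14\int_a^\infty db\,e^{-\beta(a+b)}\int_a^b\!\!\int_a^b dE\,dE'\,[h(E)-h(E')]^2.$$

We claim that

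$$I_a(\beta)=\int_a^\infty dE\;\mathcal N_\beta(a,E)\left[\int_0^\infty du\,u\,e^{-\beta u}\phi''(E+u)\right]^2, \tag{A3}$$

where $\mathcal N_\beta(a,E)=\int_E^\infty db\,(b-a)\,e^{-\beta(a+b)}$.

By a shift and a rescaling of the energy, it suffices to take $a=0$ and $\beta=1$. We evaluate the bilinear version of each side on $\phi=e^{-t_1E}$ and $\tilde\phi=e^{-t_2E}$, for small $t_1,t_2$. Put $A=1+t_1$, $B=1+t_2$ and $C=A+B-1$. The left side is

$$\frac12\int_0^\infty db\,e^{-b}\left[b\int_0^bh\tilde h-\int_0^bh\int_0^b\tilde h\right]=\frac{A+B}{C^2}+\frac{A+B}{A^2B^2}-\frac{2(A+B)}{ABC}=\frac{(A+B)\,t_1^2t_2^2}{A^2B^2C^2},$$

where we used $AB-C=t_1t_2$. The right side is

$$\frac{t_1^2t_2^2}{A^2B^2}\int_0^\infty dE\,(1+E)\,e^{-CE},$$

which has the same value. Both sides are analytic near $t_1=t_2=0$. Comparing Taylor coefficients proves Eq. (A3) for polynomials.

By Eq. (A1),

$$\mathcal D_0[\phi]=\frac1{Z^2}\int_z^\infty da\left[w'(a)(-\partial_\beta-a)+\frac{z^2a}{k_a}\right]I_a(\beta)\Big|_{\beta=1}.$$

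Write $U_2=H^2\phi''$, $U_3=H^3\phi''$ and $\mathcal N=\mathcal N_1=e^{-a-E}(1+E-a)$. The bracket in Eq. (A3) equals $U_2$ at $\beta=1$, and its $\beta$-derivative there is $-2U_3$. The terms in which this bracket is not differentiated add up to $\langle\nu U_2^2\rangle$, by Eq. (A2). Therefore

$$\mathcal D_0[\phi]=\langle\nu U_2^2\rangle+\frac4{Z^2}\int_z^\infty da\,w'(a)\,X_a,\qquad X_a=\int_a^\infty dE\;\mathcal N\,U_2U_3. \tag{A4}$$

Using $U_2=U_3-U_3'$ and integrating by parts,

$$X_a=\frac12e^{-2a}U_3(a)^2+\frac12\int_a^\infty dE\,e^{-a-E}(2+E-a)\,U_3^2. \tag{A5}$$

Inserting this into Eq. (A4) gives Eqs. (8) and (9), and with them the first inequality in Eq. (10).

For the second inequality, Eq. (A5) gives $\int\mathcal NU_3^2\le2X_a$. The Cauchy-Schwarz inequality then yields $X_a\le2\int\mathcal NU_2^2$. On the other hand, with $\tau=E-a$,

$$\int_E^\infty db\,\omega\,(b-a)\,e^{-a-b}\ge w'(a)\,e^{-a-E}\big[a(1+\tau)+\tau^2+2\tau+2\big]\ge(z+2)\,w'(a)\,\mathcal N.$$

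By Eq. (A2), the second term in Eq. (A4) is at most $8\langle\nu U_2^2\rangle/(z+2)$. This completes the proof of Eq. (10).

### 3. The averaged Møller velocity

Let two particles have rapidities $y,y_*$ and relative rapidity $\rho$. Then $v_M=\sinh\rho/(\cosh y\cosh y_*)$. Averaging over the angle between the momenta, and denoting by $y_>$ and $y_<$ the larger and smaller rapidity,

$$\bar v=\frac{2\int_{|y-y_*|}^{y+y_*}\sinh^2\!\rho\;d\rho}{\sinh2y\,\sinh2y_*}=\frac{\cosh2y_>-2y_</\sinh2y_<}{\sinh2y_>}. \tag{A6}$$

This holds for any two masses. For one species, $\nu(E)=\int dE_*\,\mu(E_*)\,\bar v$.

Since $2y_<\le\sinh2y_<$, we have $\bar v\ge\tanh y_>$, and so $\nu\ge\langle v\rangle$. Equation (A6) can also be written as

$$1-\bar v=\frac{2y_<-e^{-2y_>}\sinh2y_<}{\sinh2y\,\sinh2y_*}=\frac2\pi\int_0^\infty\frac{dt}{t^2(1+t^2)}\,\frac{\sin2ty}{\sinh2y}\,\frac{\sin2ty_*}{\sinh2y_*}. \tag{A7}$$

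The first expression shows that $\bar v\le1$. The second shows that $1-\bar v$ is a positive semidefinite kernel.

### 4. Coupling between species of equal mass

Define the quadratic forms

$$\mathcal A[\phi]=\tfrac12\langle\!\langle[\phi(E)-\phi(E')]^2\rangle\!\rangle,\qquad\mathcal B[\phi]=-\tfrac12\langle\!\langle[\phi(E)-\phi(E')][\phi(E_*)-\phi(E_*')]\rangle\!\rangle,$$

so that $\mathcal D_0=\mathcal A-\mathcal B$. For species of equal mass with constant isotropic cross sections, expanding the square in Eq. (3) gives

$$\mathcal D[\phi]=\sum_{ij}x_ix_j\sigma_{ij}^{\rm T}\big(\mathcal A[\phi_i]-\mathcal B[\phi_i,\phi_j]\big). \tag{A8}$$

By Eq. (A1),

$$\mathcal A[\phi]=\langle\nu\phi^2\rangle-\mathcal K[\phi],\qquad\mathcal B[\phi]=\mathcal K[\phi]-\iint dE\,dE_*\,\mu\mu_*\,\bar v\,\phi\phi_*, \tag{A9}$$

where

$$\mathcal K[\phi]=\frac1{Z^2}\iint_{z<a<b}da\,db\;\omega\,e^{-a-b}\left(\int_a^b\phi\right)^2\ge0.$$

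Adding a constant to $\phi$ does not change $\mathcal B$, so we may assume $\langle\phi\rangle=0$. We can then replace $-\bar v$ by $1-\bar v$ in Eq. (A9), and Eq. (A7) gives

$$\mathcal B\ge0. \tag{A10}$$

## Appendix B: Proof of the two-sided bounds

### 1. A Hardy inequality

Fix one species, allowing also $z=0$. For $r\in L^2(\mu)$ with $\langle r\rangle=0$, define

$$R(E)=\int_z^Edu\,r\mu=-\int_E^\infty du\,r\mu,\qquad\mathcal Tr=\frac{R'+R}{\mu}.$$

For a polynomial $\phi$ we have $\phi'=(1-\partial_E)H\phi'$. Two integrations by parts give

$$\langle r\phi\rangle=-\langle(\mathcal Tr)\,H\phi'\rangle. \tag{B1}$$

We claim that

$$\langle(\mathcal Tr)^2\rangle\le3\langle r^2\rangle. \tag{B2}$$

By density and Fatou's lemma, it suffices to take $r$ smooth and compactly supported in $(z,\infty)$. Then $R$ is compactly supported as well. Let

$$\chi=\frac w{w'}=\frac{E(E^2-z^2)}{2E^2-z^2},\qquad\chi'=\frac12+\frac{z^2(2E^2+z^2)}{2(2E^2-z^2)^2}.$$

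Thus $\chi'\ge1/2$ and $\chi''\le0$. Since $\mu'/\mu=1/\chi-1$, an integration by parts gives

$$\langle(\mathcal Tr)^2\rangle=\int\frac{R'^2}\mu+\int\frac{R^2}{\mu\chi}. \tag{B3}$$

The positive function $R_0=\mu\chi$ satisfies $-(R_0'/\mu)'=\chi'-\chi''\ge1/2$. Hence

$$0\le\int\frac1\mu\left(R'-\frac{R_0'}{R_0}R\right)^2=\int\frac{R'^2}\mu-\int\frac{\chi'-\chi''}{\mu\chi}\,R^2\le\int\frac{R'^2}\mu-\frac12\int\frac{R^2}{\mu\chi}.$$

Because $\int R'^2/\mu=\langle r^2\rangle$, this and Eq. (B3) prove Eq. (B2).

Suppose now that also $\langle Er\rangle=0$. Taking $\phi=E$ in Eq. (B1) shows that $\langle\mathcal Tr\rangle=0$, so $\mathcal T$ can be applied again. The result $\mathcal T^2r$ is the function $\hat r$ of Eq. (12). We conclude that

$$\langle r\phi\rangle=\langle\hat r\,H^2\phi''\rangle,\qquad\langle\hat r^2\rangle\le9\langle r^2\rangle. \tag{B4}$$

### 2. Proof of Eqs. (13)–(15)

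The square $(\Delta\phi)^2$ is at most four times the sum of the squares of its four terms. Together with $\bar v\le1$, this gives $\|\mathcal L\|\le4\sigma_{\max}$.

Polynomials are dense in each $L^2(\mu_i)$, because $\mu_i$ decays exponentially. The supremum in Eq. (7) can therefore be taken over polynomials, and $\zeta^{(p)}$ increases to $\zeta$.

Writing $\phi=\phi^{(p)}+\psi$ in Eq. (7), we get

$$\zeta-\zeta^{(p)}=T\sup_\psi\big\{2(r,\psi)-\mathcal D[\psi]\big\}. \tag{B5}$$

Stationarity in Eq. (5) makes $r$ orthogonal to $V_p\supset V_1$. So $\langle r_i\rangle_i=\langle Er_i\rangle_i=0$ for every $i$, and Eq. (B4) applies to each species.

Next we bound $\mathcal D$ from below. In Eq. (3), drop all pairs with unequal masses and replace each remaining $\sigma_{ij}$ by its infimum. By Eq. (A10), $2\mathcal B[\psi_i,\psi_j]\le\mathcal B[\psi_i]+\mathcal B[\psi_j]$. Equations (A8) and (10) then give, for polynomial $\psi$,

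$$\mathcal D[\psi]\ge\sum_ix_i\kappa_i\,\mathcal D_0[\psi_i]\ge\sum_ix_i\kappa_i\,\big\langle\nu_i\,(H^2\psi_i'')^2\big\rangle_i,$$

where $\mathcal D_0$ is taken at mass $m_i$. Therefore

$$2(r,\psi)-\mathcal D[\psi]\le\sum_ix_i\Big\langle2\hat r_i\,H^2\psi_i''-\kappa_i\nu_i\,(H^2\psi_i'')^2\Big\rangle_i\le\sum_i\frac{x_i}{\kappa_i}\left\langle\frac{\hat r_i^{\,2}}{\nu_i}\right\rangle_i. \tag{B6}$$

This proves Eq. (13).

The first inequality in Eq. (14) follows from Eq. (B4) and $\nu_i\ge\langle v\rangle_i$. It also shows that $\zeta$ is finite. Choosing $\psi=r/(4\sigma_{\max})$ in Eq. (B5) gives $T(r,r)\le4\sigma_{\max}(\zeta-\zeta^{(p)})$, which is the second inequality.

For one species, the upper bound in Eq. (15) is Eq. (13) at $p=1$. For the lower bound, use the second inequality of Eq. (10) in Eq. (7):

$$\frac{\zeta_{\rm hom}}T\ge\sup_U\Big\langle2\hat SU-\sigma\,\frac{z+10}{z+2}\,\nu U^2\Big\rangle.$$

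Here $U=H^2\phi''$ ranges over all polynomials. By density, the supremum is attained in the limit $U\to(z+2)\hat S/[(z+10)\sigma\nu]$, which gives Eq. (15).

## Appendix C: Reduction to one component and the mixing law

At equal masses, $\mu_i$ and $S_i$ coincide with the functions $\mu$ and $S$ of a single gas. Let $\mathcal D_{\bar\sigma}$ be the single-gas form with differential cross section $\bar\sigma$.

**Proof of Eq. (6).** If all $\phi_i$ equal one function $\phi$, then $\mathcal D[\phi]=\mathcal D_{\bar\sigma}[\phi]$ and $(S,\phi)=\langle S\phi\rangle$. Restricting Eq. (5) to such functions proves the inequality.

Now suppose $\bar\sigma_i=\bar\sigma$ for all $i$. Let $\phi$ be the single-gas maximizer of degree $p$, used for every species, and let $\psi\in V_p$ be arbitrary. Exchanging the two colliding particles in the bilinear version of Eq. (3), we can write $\mathcal D[\psi,\phi]$ as the integral of

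$$\tfrac12\sum_ix_i\,\bar\sigma_i\,[\psi_i(E)-\psi_i(E')]\,\Delta\phi.$$

With $\bar\psi=\sum_ix_i\psi_i$, this gives

$$\mathcal D[\psi,\phi]=\mathcal D_{\bar\sigma}[\bar\psi,\phi]=\langle S\bar\psi\rangle=(S,\psi).$$

So $\phi$ is a stationary point of the concave functional in Eq. (5), and hence a maximizer. This proves the equality.

**Proof of Eqs. (17) and (18).** Substitute $\phi_i=\sum_\alpha(\mathbf e_\alpha)_i\,\psi_\alpha$ in Eq. (A8). By Eq. (16),

$$2(S,\phi)-\mathcal D[\phi]=\sum_\alpha\Big\{2(\mathbf x\cdot\mathbf e_\alpha)\langle S\psi_\alpha\rangle-\mathcal A[\psi_\alpha]+\lambda_\alpha\mathcal B[\psi_\alpha]\Big\}.$$

The terms can be maximized separately. This gives Eq. (17), with

$$\mathcal Z_p(\lambda)=T\sup_{\deg\psi\le p}\big\{2\langle S\psi\rangle-\mathcal A[\psi]+\lambda\mathcal B[\psi]\big\}. \tag{C1}$$

Since $\mathcal B\ge0$, we have $0\le\mathcal Z_p(\lambda)\le\mathcal Z_p(1)$, and $\mathcal Z_p$ is nondecreasing. Its value at $\lambda=1$ is the single-gas result for unit cross section, because $\mathcal A-\mathcal B=\mathcal D_0$.

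Finally,

$$(\mathbf x\cdot\mathbf e_0)^2=\frac1{\bar\sigma},\qquad\sum_\alpha(\mathbf x\cdot\mathbf e_\alpha)^2=\mathbf x^T\mathsf G^{-1}\mathbf x=\sum_i\frac{x_i}{\bar\sigma_i}.$$

Keeping only $\alpha=0$ in Eq. (17) gives the lower bound in Eq. (18). Replacing every $\lambda_\alpha$ by $1$ gives the upper bound.

## Appendix D: The high-temperature limit

### 1. The massless collision form

At $z=0$ we have $\mu=E^2e^{-E}/2$, $Z=2$, $\bar v=1$ and $\omega=2ab$. We use the Laguerre polynomials $L_\ell\equiv L_\ell^{(2)}$, as in the single-species analysis of Ref. [8]. They satisfy

$$\langle L_\ell L_{\ell'}\rangle=c_\ell\,\delta_{\ell\ell'},\qquad c_\ell=\tfrac12(\ell+1)(\ell+2),\qquad\langle L_\ell/E\rangle=\tfrac12.$$

The form $\mathcal K[\phi]$ is now half the variance of a primitive of $\phi$ under the weight $Ee^{-E}$. A primitive of $L_\ell$ is $-L^{(1)}_{\ell+1}$, and these polynomials are orthogonal for that weight, with squared norm $\ell+2$. Hence $\mathcal K[L_\ell,L_{\ell'}]=\delta_{\ell\ell'}\,c_\ell/(\ell+1)$.

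For $\phi_i=\sum_\ell(\mathbf u_\ell)_iL_\ell$, Eqs. (A8) and (A9) give

$$\mathcal D[\phi]=\sum_{\ell\ge1}\frac{\ell+2}2\;\mathbf u_\ell^T(\ell\,\mathsf G-\mathsf W)\,\mathbf u_\ell. \tag{D1}$$

This form vanishes only on the collision invariants.

Since $k^2/3E=E/3-z_i^2/3E$, the function $T^2S$ is the part of $-m_i^2/3E$ orthogonal to the invariants. Its limit $S^0$ satisfies

$$(S^0,\phi)=-\frac16\,\tilde{\mathbf g}\cdot\mathbf u_1-\frac16\sum_{\ell\ge2}\mathbf g\cdot\mathbf u_\ell. \tag{D2}$$

We maximize $2(S^0,\phi)-\mathcal D[\phi]$ over $V_p$, one $\ell$ at a time, in the basis (16). Because $\tilde{\mathbf g}\cdot\mathbf e_0=0$, the result is the right-hand side of Eq. (19).

### 2. The limit at fixed order

Below, $C$ and $c$ denote positive constants that are independent of $T$ for large $T$.

As $T\to\infty$, the Møller velocity and the outgoing energies converge to their massless values, for non-collinear momenta and a fixed outgoing direction. For a fixed polynomial $\phi$ of degree $p$, we have $|\Delta\phi|\le C(1+E+E_*)^p$.

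By dominated convergence, the matrix of $\mathcal D$ on $V_p$ and the vector of projections of $T^2S$ converge to those of Eqs. (D1) and (D2). The limiting matrix is positive definite modulo the invariants. Hence $T^2\phi^{(p)}$ converges modulo invariants, and Eq. (19) follows.

### 3. Exchange of the limits

The same estimates show that $T^2r_i$ converges pointwise to the massless residual $r_i^0$, and that

$$|T^2r_i|\le C\,(E^{-1}+E^p). \tag{D3}$$

We need a similar bound for $T^2\hat r_i$. For $E\ge1$, Eqs. (12) and (D3) bound it by a polynomial. For $E\le1$, the two orthogonality conditions on $r_i$ allow us to replace $\int_E^\infty$ by $-\int_z^E$ in Eq. (12). On that range $|T^2r_i\mu_i|(u)\le Ck_u\le Ck_E$, while $\mu_i(E)\ge c\,k_EE$. So the integral term in Eq. (12) stays bounded.

Also $\nu_i\to1$ uniformly, because $\langle v\rangle_i\to1$. Dominated convergence therefore applies to $T^3\mathcal E^{(p)}$.

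By Eqs. (D1) and (D2), $\langle r_i^0L_\ell\rangle$ equals $-m_i^2/6$ for $\ell>p$ and vanishes otherwise. Moreover $H^2L_\ell''=L_{\ell-2}$, since $L_\ell''=L^{(4)}_{\ell-2}$ and $HL_j^{(\alpha+1)}=L_j^{(\alpha)}$. Equation (B4) then gives

$$\langle(\hat r_i^0)^2\rangle=\frac{m_i^4}{36}\sum_{\ell>p}\frac1{c_{\ell-2}}=\frac{m_i^4}{18\,p}.$$

Consequently,

$$\lim_{T\to\infty}T^3\mathcal E^{(p)}=\frac1{18\,p}\sum_i\frac{x_im_i^4}{\kappa_i}. \tag{D4}$$

Multiply Eq. (13) by $T^3$, let $T\to\infty$, and then let $p\to\infty$. By Eq. (D4) the lower and upper bounds have the same limit. Thus $\lim_{T\to\infty}T^3\zeta$ exists and equals Eq. (19) with $p=\infty$.
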